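\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stable capillary cones in dimensions five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a stable $n$-dimensional capillary cone with contact angle $\theta$, smooth away from its vertex, is flat if $n=5$ and $|\cos\theta|\le 1/2$, or if $n=6$ and $|\cos\theta|\le 1/5$. No assumption is made on the free boundary. In these ranges, the boundary singular set of a minimizing capillary hypersurface has dimension at most $n-6$ and $n-7$, respectively.

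We also show that, for $n\le 6$ and $\theta\le\pi/3$, a non-flat stable cone is graphical and its free boundary has positive mean curvature. Hence, for $n=5$ and every $\theta\le\pi/2$, a single point of non-positive free boundary mean curvature forces flatness.

The main tool is a correction of Simons' vector field whose flux is exactly the boundary term of the second variation.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^{n+1}$ be a smooth container, and let $\sigma\in C^1(\partial D;(-1,1))$ and $g\in C^1(\overline D)$. The equilibrium shapes of a liquid $E\subset D$ are modelled by local minimizers of
\begin{equation}\label{e:F}
\mathcal F(E)=\mathcal H^n(\partial^*E\cap D)-\int_{\partial^*E\cap\partial D}\sigma\,d\mathcal H^n+\int_E g\,dx .
\end{equation}
We denote by $M$ the closure of the interface $\partial^*E\cap D$ and by $\partial M=M\cap\partial D$ its free boundary. At the regular points of $\partial M$, the interface meets the wall at the angle $\theta$ given by $\cos\theta=\sigma$. Inside $D$, the singular set of $M$ has dimension at most $n-7$. The same bound is conjectured for $\Sing(\partial M)$, whatever the angle; see \cite[Section 1]{ptv} and \cite[Conjecture 1.6]{ftw}.

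\subsection{Regularity of the free boundary}
Blow-ups at points of $\partial M$ are minimizing cones in $\R^{n+1}_+=\{x_{n+1}>0\}$ with a constant contact angle. By dimension reduction, the conjecture amounts to showing that, for $n\le6$, all such cones which are smooth away from the origin are flat.

This was proved for $n=2$ by Taylor \cite{taylor} and for $\theta=\pi/2$ by Gr\"uter \cite{gruter}. Chodosh, Edelen and Li \cite{cel} settled the case $n=3$, the case $n=4$ for small angles, and the case $n\le6$ for angles close to $\pi/2$. Pacati, Tortone and Velichkov \cite[Theorem 1.1]{ptv} traded the restriction on the angle for a sign condition on the mean curvature $H_{\partial M}$ of the free boundary. They proved flatness when
\begin{equation}\label{e:ptv}
n\le4\ \text{ and }\ H_{\partial M}\ge0\ \text{ everywhere},\qquad\text{or}\qquad n\le 6\ \text{ and }\ H_{\partial M}\le0\ \text{ everywhere}.
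\end{equation}
To our knowledge, the strongest result without a sign condition is due to Wang and Zhang \cite[Theorem 1.16]{wz}. It states that stable cones with an isolated singularity are flat for every angle if $n=3,4$, and also when
\begin{equation}\label{e:wz}
n=5,\quad|\theta-90^\circ|<16.664^\circ,\qquad\text{or}\qquad n=6,\quad |\theta-90^\circ|<4.580^\circ .
\end{equation}
In the opposite direction, Firester, Tsiamis and Wang \cite{ftw} constructed singular minimizing cones with $n=7$ for suitable angles, including those close to $\pi/2$.

\subsection{Main results}
Our results on cones only use stability, in the sense of Definition \ref{d:stable}. Reversing the unit normal $\nu$ exchanges $\theta$ with $\pi-\theta$ and changes the sign of $H_{\partial M}$. As in \cite{ptv}, sign conditions refer to the orientation for which $\theta\le\pi/2$.

\begin{theorem}\label{t:flat}
Let $M\subset\overline{\R^{n+1}_+}$ be a stable capillary cone with contact angle $\theta$.
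\begin{enumerate}
\item If $n=5$ and $|\cos\theta|\le\frac12$, then $M$ is flat.
\item If $n=6$ and $|\cos\theta|\le\frac15$, then $M$ is flat.
\end{enumerate}
\end{theorem}

Thus the half-widths in \eqref{e:wz} are replaced by $30^\circ$ and by $\arcsin\frac15>11.5^\circ$. For smaller angles we show that the sign of $H_{\partial M}$ is determined by stability.

\begin{theorem}\label{t:graph}
Let $M$ be a non-flat stable capillary cone with $n\le6$ and $0<\theta\le\pi/3$. Then
\[
\nu\cdot e_{n+1}>\cos\theta\quad\text{in }M\cap\R^{n+1}_+\qquad\text{and}\qquad H_{\partial M}>0\quad\text{on }\partial M\setminus\{0\}.
\]
In particular, if $M$ bounds a set $E$ with outer normal $\nu$, then $M$ is a graph over the wetted region.
\end{theorem}

For $n=5$ the two ranges meet. This allows us to replace the second hypothesis in \eqref{e:ptv} by a condition at one point.

\begin{corollary}\label{c:point}
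Let $M$ be a stable capillary cone with $\theta\in(0,\pi/2]$, and suppose that $H_{\partial M}\le0$ at some point of $\partial M\setminus\{0\}$. If $n=5$, then $M$ is flat. If $n=6$, the same holds provided that $\cos\theta\notin(\frac15,\frac12)$.
\end{corollary}

Theorem \ref{t:flat} also has the following consequence for minimizers.

\begin{corollary}\label{c:sing}
Let $E$ be a local minimizer of \eqref{e:F}.
\begin{enumerate}
\item If $|\sigma|\le\frac12$, then $\dim_{\mathcal H}\Sing(\partial M)\le n-6$, and $\partial M$ is regular for $n\le5$.
\item If $|\sigma|\le\frac15$, then $\dim_{\mathcal H}\Sing(\partial M)\le n-7$, and $\partial M$ is regular for $n\le6$.
\end{enumerate}
\end{corollary}

The examples of \cite{ftw} show that the bound in (2) cannot be lowered.

\subsection{Strategy of the proofs}
Let $A$ be the second fundamental form of $M$. The classical argument of Simons \cite{simons,ssy} tests stability with a power of $|A|$. On a capillary cone this leaves a boundary integral containing $\tr A^3$ and $H_{\partial M}|A|^2$, and neither term has a sign. Following Jerison and Savin \cite{js}, the authors of \cite{ptv} control it by changing the function of the principal curvatures, with a choice that depends on the sign of $H_{\partial M}$.

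We keep a power of $|A|$ as the test function and cancel the boundary integral exactly. To this end, we add to $\frac12\nabla|A|^2$, on the link of $M$, the vector field
\[
\frac{\cos\theta}{\sin^2\theta}\,\frac{1}{1+x_{n+1}}\Big(\tr(A^3)\,\nabla x_{n+1}-b\,|A|^2A\nabla x_{n+1}\Big),
\]
where $b$ is a suitable constant. Two features keep its divergence small. First, the contributions of the two summands partly cancel in the directions where Kato's inequality is sharp. Second, the factor $(1+x_{n+1})^{-1}$ turns the error terms into a convex combination, so that everything reduces to one elementary inequality in two variables. A scalar test function is also paired with a separate vector field in the recent preprint \cite{oai} on the one-phase problem. We use no result from that work.

The division into a regime near $\pi/2$ and a regime where $H_{\partial M}$ has a sign is due to Wang and Zhang \cite{wz}, who obtain the sign for $n=4$ and $|\cos\theta|>1/3$. To reach $\theta=\pi/3$ in dimensions five and six, we test stability with a concave function of $1-\nu\cdot e_{n+1}$; see Remark \ref{r:linear}.

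\subsection{The one-phase problem and the remaining angles}
We do not prove the full conjecture. For $\theta\le\pi/2$, our results leave out the case $n=5$, $\theta<\pi/3$, where only graphical cones with $H_{\partial M}>0$ can occur, and the case $n=6$, $\cos\theta>1/5$.

As $\theta\to0$, the capillary problem converges to the one-phase Bernoulli problem \cite{cel}, whose minimizing cones are shown to be flat for $n\le6$ in \cite{oai}. The comparison in \cite{cel} is by compactness and does not give an explicit range of angles. Our proof does not reach this regime. It absorbs the errors into a positive multiple of $|A|^4$, which becomes negligible in the one-phase scaling.

\subsection{Plan of the paper}
Section \ref{s:stable} contains the identities on the link and a stability criterion. Theorem \ref{t:graph} is proved in Section \ref{s:sign}. In Section \ref{s:flat} we study the vector field above and prove Theorem \ref{t:flat} and the two corollaries. The algebraic inequality used there is proved in Appendix \ref{a:alg}.

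\section{Stable capillary cones}\label{s:stable}

\subsection{The link}
Throughout the paper, $n\ge3$ and $m:=n-1$.

\begin{definition}\label{d:stable}
Let $\Sigma\subset\mathbb S^n$ be a smooth, compact, connected minimal hypersurface whose interior lies in $\{x_{n+1}>0\}$ and whose boundary lies in $\{x_{n+1}=0\}$. Suppose that $\Sigma$ has a unit normal $\nu$ with $\nu\cdot e_{n+1}=\cos\theta$ on $\partial\Sigma$, where $\theta\in(0,\pi)$. The cone $M$ over $\Sigma$ is a \emph{stable capillary cone} if
\begin{equation}\label{e:stabM}
\int_M|\nabla\varphi|^2-|A|^2\varphi^2\ \ge\ \cos\theta\int_{\partial M}H_{\partial M}\,\varphi^2
\end{equation}
for every smooth $\varphi$ with compact support in $M\setminus\{0\}$. It is \emph{flat} if $A\equiv0$.
\end{definition}

Here $A(X,Y)=D_XY\cdot\nu$. If $\eta$ denotes the outer conormal, then $H_{\partial M}$ satisfies
\begin{equation}\label{e:H}
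A(\eta,\eta)=-\sin\theta\,H_{\partial M}.
\end{equation}
These are the conventions of \cite[Section 2]{ptv}. Inequality \eqref{e:stabM} is the second variation inequality \cite{rs}, and so it holds for minimizers.

From now on, all derivatives and integrals are taken on $\Sigma$. We set
\[
z:=x_{n+1},\qquad v:=\nu\cdot e_{n+1},\qquad \rho:=|A|,\qquad q:=\cos\theta\,H_{\partial M}=-\cot\theta\,A(\eta,\eta).
\]
Separating variables in \eqref{e:stabM} and using the sharp constant in Hardy's inequality, we obtain
\begin{equation}\label{e:stab}
\int_\Sigma|\nabla w|^2+\Big(\frac{(m-1)^2}{4}-\rho^2\Big)w^2\ \ge\ \int_{\partial\Sigma}q\,w^2\qquad\text{for every Lipschitz }w.
\end{equation}

The tensors $A$ and $\nabla A$ are fully symmetric and trace-free. Writing $e_{n+1}=zx+v\nu+\nabla z$ and differentiating, we find
\begin{equation}\label{e:zv}
|\nabla z|^2=1-z^2-v^2,\qquad \nabla^2z=vA-z\,\mathrm{Id},\qquad\nabla v=-A\nabla z,
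\end{equation}
and therefore
\begin{equation}\label{e:lap}
\Delta z=-mz,\qquad\Delta v=-\rho^2v.
\end{equation}
We also use Simons' identity \cite{simons} and the refined Kato inequality \cite{ssy}:
\begin{equation}\label{e:simons}
\frac12\Delta\rho^2=|\nabla A|^2+(m-\rho^2)\rho^2,\qquad |\nabla A|^2\ge\frac{m+2}{m}|\nabla\rho|^2\quad\text{on }\{\rho>0\}.
\end{equation}

The following boundary identity can be found in \cite[Lemma C.2]{lzz} and \cite[Section 3]{ptv}. We include a short proof in order to fix the signs.

\begin{lemma}\label{l:bdry}
On $\partial\Sigma$ we have $\nabla z=-\sin\theta\,\eta$ and $A\eta=\lambda\eta$, where $\lambda:=A(\eta,\eta)$. Moreover,
\[
\frac12\partial_\eta\rho^2=\cot\theta\,\big(\tr A^3-2\lambda\rho^2\big).
\]
\end{lemma}

\begin{proof}
Since $z=0$ and $v=\cos\theta$ on $\partial\Sigma$, the first two claims follow from \eqref{e:zv}. The same formulas give $\nabla_X\eta=-\cot\theta\,AX$ for $X$ tangent to $\partial\Sigma$. Let $e_1,\dots,e_{m-1}$ be principal directions tangent to $\partial\Sigma$, with principal curvatures $\lambda_j$. Differentiating $A\eta=\lambda\eta$ along $e_j$ and using the symmetry of $\nabla A$, we get
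\[
(\nabla_\eta A)(e_j,e_j)=\cot\theta\,\lambda_j(\lambda_j-\lambda).
\]
As $A$ and $\nabla_\eta A$ are trace-free,
\[
\frac12\partial_\eta\rho^2=\sum_{j<m}(\lambda_j-\lambda)(\nabla_\eta A)(e_j,e_j)=\cot\theta\,\tr\big(A(A-\lambda\,\mathrm{Id})^2\big)=\cot\theta\,(\tr A^3-2\lambda\rho^2).\qedhere
\]
\end{proof}

\subsection{A stability criterion}
Given $c\in(1,2)$, we define
\begin{equation}\label{e:const}
b:=2-c,\qquad\beta:=\frac2c,\qquad\gamma:=2-\frac1c,\qquad Z:=m-\frac{c(m-1)^2}{4}.
\end{equation}

\begin{proposition}\label{p:crit}
Let $M$ be a stable capillary cone, and let $c\in(1,2)$ be such that $\gamma\le\frac{m+2}m$. Let $Y$ be a smooth vector field on $\Sigma$ such that $|Y|\le C\rho^3$ and $|\dv Y|\le C\rho^2$ for some constant $C$. Assume that
\begin{equation}\label{e:flux}
\Big(\frac12\nabla\rho^2+Y\Big)\cdot\eta=c\,q\,\rho^2\qquad\text{on }\partial\Sigma,
\end{equation}
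and that
\begin{equation}\label{e:I}
I:=|\nabla A|^2-\gamma|\nabla\rho|^2+(c-1)\rho^4+Z\rho^2+\rho^{2-\beta}\dv(\rho^{\beta-2}Y)>0\qquad\text{on }\{\rho>0\}.
\end{equation}
Then $M$ is flat.
\end{proposition}

\begin{proof}
For $\eps\in(0,1)$, set
\[
\rho_\eps:=(\rho^2+\eps)^{1/2},\qquad w:=\sqrt c\,\rho_\eps^{\beta/2},\qquad X:=\rho_\eps^{\beta-2}\Big(\frac12\nabla\rho^2+Y\Big).
\]
Since $2-\beta+c\beta^2/4=\gamma$, Simons' identity gives
\[
\dv X-|\nabla w|^2-\Big(\frac{(m-1)^2}4-\rho^2\Big)w^2=\mathcal Q_\eps+\mathcal R_\eps,
\]
where
\begin{align*}
\mathcal Q_\eps&:=\rho_\eps^{\beta-2}\Big(|\nabla A|^2-\frac{\gamma}{4\rho_\eps^{2}}|\nabla\rho^2|^2\Big),\\
\mathcal R_\eps&:=\rho_\eps^{\beta-2}(m-\rho^2)\rho^2+\dv(\rho_\eps^{\beta-2}Y)+c\Big(\rho^2-\frac{(m-1)^2}4\Big)\rho_\eps^\beta .
\end{align*}
By Kato's inequality, $\mathcal Q_\eps\ge0$. By the bounds on $Y$, we have $|\mathcal R_\eps|\le C'\rho_\eps^\beta$ with $C'$ independent of $\eps$. The divergence theorem, \eqref{e:stab} and \eqref{e:flux} yield
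\[
\int_\Sigma\mathcal Q_\eps+\mathcal R_\eps\le\int_{\partial\Sigma}X\cdot\eta-qw^2=-c\,\eps\int_{\partial\Sigma}q\,\rho_\eps^{\beta-2}=O(\eps^{\beta/2}).
\]
We let $\eps\to0$, applying Fatou's lemma to $\mathcal Q_\eps$ and dominated convergence to $\mathcal R_\eps$. This gives $\int_{\{\rho>0\}}\rho^{\beta-2}I\le0$. By \eqref{e:I}, the set $\{\rho>0\}$ is empty.
\end{proof}

\section{The sign of \texorpdfstring{$H_{\partial M}$}{the free boundary mean curvature}}\label{s:sign}

In this section the test functions vanish on $\partial\Sigma$, so the boundary term in \eqref{e:stab} plays no role.

\begin{proof}[Proof of Theorem \ref{t:graph}]
Set $y:=1-v\in[0,2]$ and $y_0:=1-\cos\theta\in(0,\frac12]$. We first show that $U:=\{y>y_0\}$ is empty. Let
\[
f(y):=y^{2/3}-y_0^{2/3},\qquad\varphi:=f(y)\mathbf 1_U .
\]
The function $\varphi$ is Lipschitz and vanishes on $\partial\Sigma$. By \eqref{e:lap}, $z$ is a positive Dirichlet eigenfunction of $-\Delta$ on $\Sigma$, so the first Dirichlet eigenvalue equals $m$. Hence \eqref{e:stab} and the bound $m\le5$ imply
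\begin{equation}\label{e:dir}
\int_\Sigma\rho^2\varphi^2\le\Big(1+\frac{(m-1)^2}{4m}\Big)\int_\Sigma|\nabla\varphi|^2\le\frac95\int_\Sigma|\nabla\varphi|^2 .
\end{equation}
Since $A$ is trace-free, the squares of its eigenvalues are at most $\frac{m-1}m\rho^2$. Thus \eqref{e:zv} and \eqref{e:lap} give
\[
|\nabla y|^2=|A\nabla z|^2\le\frac45\rho^2\,y(2-y),\qquad\Delta y=\rho^2(1-y).
\]
We multiply the last equation by the Lipschitz function $f(y)f'(y)\mathbf 1_U$ and integrate by parts. As $f''<0$, we obtain
\[
\int_\Sigma|\nabla\varphi|^2=\int_Uf\,\Big(-f''|\nabla y|^2+f'\rho^2(y-1)\Big)\le\int_U\rho^2f\,\frac{22y-14}{45\,y^{1/3}} .
\]
Together with \eqref{e:dir}, this yields
\begin{equation}\label{e:bracket}
\int_U\rho^2f\,\Big(\frac{3y+14}{25\,y^{1/3}}-y_0^{2/3}\Big)\le0 .
\end{equation}
The function $(3y+14)y^{-1/3}$ is decreasing on $(0,2]$. The bracket in \eqref{e:bracket} is therefore at least $\frac45\,2^{-1/3}-2^{-2/3}$, which is positive because $128>125$. It follows that $A=0$ on $U$. Then $\nabla\varphi=0$ almost everywhere, so $\varphi\equiv0$ and $U=\emptyset$.

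We have shown that $v\ge\cos\theta>0$. By \eqref{e:lap}, $v$ is superharmonic, and it is not constant because $M$ is not flat. The strong maximum principle and Hopf's lemma give $v>\cos\theta$ in the interior and $\partial_\eta v<0$ on $\partial\Sigma$. On the other hand, by \eqref{e:H}, \eqref{e:zv} and Lemma \ref{l:bdry},
\[
\partial_\eta v=\sin\theta\,A(\eta,\eta)=-\sin^2\theta\,H_{\partial M}.
\]
Hence $H_{\partial M}>0$. Finally, if $M$ bounds $E$, an upward vertical ray leaves $E$ at each of its intersections with $M$, so it meets $M$ at most once.
\end{proof}

\begin{remark}\label{r:linear}
With the linear function $f(y)=y-y_0$, the same proof requires $\cos\theta>\frac{(m-1)^2}{4m}$. For $n=4$ this is the threshold $1/3$ of \cite{wz}. For $n=5$ and $n=6$ it equals $9/16$ and $4/5$, so this choice would not meet the range of Theorem \ref{t:flat}.
\end{remark}

\section{The flatness theorem}\label{s:flat}

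The parameters are chosen as follows, with $b,\beta,\gamma,Z$ given by \eqref{e:const}:
\begin{equation}\label{e:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cccc|c}
m&c&b&\beta&\gamma&Z&\Gamma\\\hline
4&3/2&1/2&4/3&4/3&5/8&19/20\\
5&6/5&4/5&5/3&7/6&1/5&225/64
\end{array}
\end{equation}
In both cases $Z>0$ and $\gamma<\frac{m+2}m$. We set
\begin{equation}\label{e:Y}
\kappa:=\frac{\cos\theta}{\sin^2\theta},\qquad h:=\frac1{1+z},\qquad Y:=\kappa h\,\big(\tr(A^3)\,\nabla z-b\rho^2A\nabla z\big).
\end{equation}
Since $\Sigma$ is compact and $Y$ is cubic in $A$, we have $|Y|\le C\rho^3$ and $|\dv Y|\le C\rho^2$.

\subsection{The boundary identity}

\begin{lemma}\label{l:flux}
The vector field \eqref{e:Y} satisfies \eqref{e:flux}.
\end{lemma}

\begin{proof}
On $\partial\Sigma$ we have $h=1$, so Lemma \ref{l:bdry} gives $Y\cdot\eta=-\cot\theta\,(\tr A^3-b\lambda\rho^2)$. Adding $\frac12\partial_\eta\rho^2$, we get $-(2-b)\cot\theta\,\lambda\rho^2=cq\rho^2$.
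\end{proof}

\subsection{The interior inequality}
We need the following algebraic fact, which is proved in Appendix \ref{a:alg}.

\begin{lemma}\label{l:alg}
Let the parameters be as in \eqref{e:table}. Let $\mu\in\R^m$ satisfy $\sum_i\mu_i=0$ and $|\mu|=1$, and put $t:=\sum_i\mu_i^3$. Then
\begin{equation}\label{e:alg1}
\frac{m^2t^2}{16Z}\le\Gamma .
\end{equation}
Moreover, given an index $k$ and a vector $y\in\R^m$ with $\sum_iy_i=0$, set
\begin{align*}
Q_k(y)&:=y_k^2+3\sum_{i\ne k}y_i^2-\gamma(\mu\cdot y)^2,\\
C_k(y)&:=3\sum_i\mu_i^2y_i+\big((\beta-2)t-\beta b\mu_k\big)\,\mu\cdot y .
\end{align*}
Then, for every $p\in\R$,
\begin{equation}\label{e:alg2}
Q_k(y)+p\,C_k(y)\ge-p^2\Big(\Gamma-\frac{(t-b\mu_k)^2}{4Z}\Big).
\end{equation}
\end{lemma}

\begin{lemma}\label{l:interior}
For the vector field \eqref{e:Y}, the quantity $I$ defined in \eqref{e:I} satisfies
\[
I\ge\Big(c-1-\kappa^2\Gamma-\frac{b^2}{4\Gamma}\Big)\rho^4\qquad\text{on }\{\rho>0\}.
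\]
\end{lemma}

\begin{proof}
Fix a point where $\rho>0$ and an orthonormal basis in which $A=\rho\operatorname{diag}(\mu_1,\dots,\mu_m)$. Write $z_k:=\nabla_kz$, and define $y^k\in\R^m$ by $y^k_i:=\rho^{-1}\nabla_kA_{ii}$. Then
\[
\sum_iy_i^k=0,\qquad\nabla_k\rho=\rho\,\mu\cdot y^k,\qquad\nabla_k\tr A^3=3\rho^3\sum_i\mu_i^2y^k_i .
\]
We use the symmetry of $\nabla A$ and discard its components with three distinct indices. This gives
\begin{equation}\label{e:blocks}
|\nabla A|^2-\gamma|\nabla\rho|^2\ge\rho^2\sum_kQ_k(y^k).
\end{equation}

Next, let $P:=\rho^{\beta-2}\tr(A^3)\,\mathrm{Id}-b\rho^\beta A$, so that $\rho^{\beta-2}Y=\kappa hP\nabla z$. Since $\dv A=0$ and $\tr A=0$, we have
\[
(\dv P)_k=\rho^{\beta+1}C_k(y^k),\qquad\tr(PA)=-b\rho^{\beta+2},\qquad\tr P=m\,t\rho^{\beta+1}.
\]
Using \eqref{e:zv} and $\nabla h=-h^2\nabla z$, we obtain
\begin{equation}\label{e:divY}
\rho^{2-\beta}\dv(\rho^{\beta-2}Y)=\kappa\rho^3\Big(h\sum_kz_kC_k(y^k)-b\,hv\,\rho-R\Big),
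\end{equation}
where
\[
R:=m\,zh\,t+h^2\sum_k(t-b\mu_k)z_k^2 .
\]

We now introduce
\[
\omega_0:=2zh\ge0,\qquad\omega_k:=h^2z_k^2\quad(1\le k\le m),\qquad V:=hv .
\]
By \eqref{e:zv}, these quantities satisfy
\begin{equation}\label{e:weights}
\omega_0+\sum_{k\ge1}\omega_k+V^2=2zh+h^2(1-z^2)=1 .
\end{equation}
Since $R=\omega_0\frac{mt}2+\sum_{k\ge1}\omega_k(t-b\mu_k)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:R}
Z-\kappa\rho R\ge-\frac{\kappa^2\rho^2R^2}{4Z}\ge-\kappa^2\rho^2\Big(\omega_0\frac{m^2t^2}{16Z}+\sum_{k\ge1}\omega_k\frac{(t-b\mu_k)^2}{4Z}\Big).
\end{equation}
On the other hand, \eqref{e:alg2} with $p=\kappa\rho hz_k$ gives
\begin{equation}\label{e:Qk}
Q_k(y^k)+\kappa\rho hz_kC_k(y^k)\ge-\kappa^2\rho^2\omega_k\Big(\Gamma-\frac{(t-b\mu_k)^2}{4Z}\Big).
\end{equation}
We insert \eqref{e:blocks}, \eqref{e:divY}, \eqref{e:R} and \eqref{e:Qk} into the definition of $I$. By \eqref{e:alg1} and \eqref{e:weights},
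\[
\frac I{\rho^4}\ge c-1-\kappa bV-\kappa^2\Gamma(1-V^2)\ge c-1-\kappa^2\Gamma-\frac{b^2}{4\Gamma},
\]
where in the last step we minimized over $\kappa V\in\R$.
\end{proof}

\subsection{Proof of Theorem \ref{t:flat}}
If $n=5$ and $|\cos\theta|\le\frac12$, then $|\kappa|\le\frac23$, and
\[
c-1-\kappa^2\Gamma-\frac{b^2}{4\Gamma}\ge\frac12-\frac{19}{45}-\frac5{76}=\frac{41}{3420}>0 .
\]
If $n=6$ and $|\cos\theta|\le\frac15$, then $|\kappa|\le\frac5{24}$, and
\[
c-1-\kappa^2\Gamma-\frac{b^2}{4\Gamma}\ge\frac15-\frac{625}{4096}-\frac{256}{5625}>0.2-0.153-0.046>0 .
\]
In both cases, Lemmas \ref{l:flux} and \ref{l:interior} show that the hypotheses of Proposition \ref{p:crit} hold. Hence $M$ is flat.\qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:point}]
If $\cos\theta\ge\frac12$, a non-flat cone has $H_{\partial M}>0$ everywhere by Theorem \ref{t:graph}. All the other angles in the statement are covered by Theorem \ref{t:flat}.
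\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sing}]
We use Federer's dimension reduction for capillary minimizers in the following form; see \cite{dpm,cel} and \cite[Section 1]{ptv}. Let $N\le7$. Suppose that, for every $k<N$ and every $\theta$ with $\cos\theta\in\sigma(\partial D)$, each minimizing cone in $\R^{k+1}_+$ with angle $\theta$ that is smooth away from the origin is flat. Then $\dim_{\mathcal H}\Sing(\partial M)\le n-N$, and this set is empty if $n<N$.

For $k\le4$, the hypothesis holds for all angles by \cite{taylor,cel,wz}. For $k=5,6$, each connected component of the link of such a cone spans a stable capillary cone. In the ranges under consideration, Theorem \ref{t:flat} shows that this cone is a half-hyperplane. The boundaries of two half-hyperplanes would meet away from the origin, so there is only one component. We may thus take $N=6$ in (1) and $N=7$ in (2).
\end{proof}

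\appendix
\section{An inequality for trace-free vectors}\label{a:alg}

We prove Lemma \ref{l:alg}. Let $\mathbf 1:=(1,\dots,1)\in\R^m$ and
\[
K_i:=\mu_i^2-\frac1m-t\mu_i,\qquad t_m:=\frac{m-2}{\sqrt{m(m-1)}} .
\]
The vectors $\mathbf 1$, $\mu$ and $K$ are mutually orthogonal, and $|K|^2=\sum_i\mu_i^4-\frac1m-t^2$. The next lemma is classical; the bound $|t|\le t_m$ is Okumura's inequality \cite{okumura}.

\begin{lemma}\label{l:K}
We have
\[
|K|^2\le t_m^2-t^2,\qquad\mu_k^2\le\frac{m-1}m,\qquad K_k^2\le\Big(\frac{m-1}m-\mu_k^2\Big)|K|^2 .
\]
\end{lemma}

\begin{proof}
The last two estimates follow from Bessel's inequality for $e_k$ and the orthogonal family $\mathbf 1,\mu,K$. For the first one, let $i\ne j$. The Cauchy--Schwarz inequality for the other $m-2$ entries gives $(\mu_i+\mu_j)^2\le(m-2)(1-\mu_i^2-\mu_j^2)$, that is,
\[
(m-1)(\mu_i^2+\mu_j^2)+2\mu_i\mu_j\le m-2 .
\]
Multiplying by $(\mu_i-\mu_j)^2$ and summing over $i<j$, we obtain
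\[
(m-1)\Big(m\sum_i\mu_i^4+1\Big)-2\le m(m-2).
\]
This is the same as $\sum_i\mu_i^4-\frac1m\le t_m^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:alg}]
By Lemma \ref{l:K}, the left-hand side of \eqref{e:alg1} is at most $8/15$ if $m=4$, and at most $225/64$ if $m=5$. This proves \eqref{e:alg1}. We divide the proof of \eqref{e:alg2} into three steps.

\medskip
\noindent\textbf{Step 1. Reduction to two variables.}
Let $\chi:=\frac{2m}{m+2}$. On the hyperplane $\mathbf 1^\perp$, consider the inner product
\[
\langle F,G\rangle:=\frac13\big(F\cdot G+\chi F_kG_k\big),
\]
with associated norm $\|\cdot\|$. The vector $y^*:=3y-2y_k(e_k-\frac1m\mathbf 1)$ belongs to $\mathbf 1^\perp$, and $\langle y^*,G\rangle=y\cdot G$ for every $G\in\mathbf 1^\perp$. Consequently,
\[
Q_k(y)=\|y^*\|^2-\gamma\langle y^*,\mu\rangle^2,\qquad C_k(y)=\langle y^*,F\rangle,
\]
where
\[
F:=3K+a\mu,\qquad a:=(\beta+1)t-\beta b\mu_k .
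\]
Set
\[
d:=3\|\mu\|^2=1+\chi\mu_k^2,\qquad N:=3\langle F,\mu\rangle=ad+3\chi\mu_kK_k .
\]
By Lemma \ref{l:K} we have $d\le\frac{3m}{m+2}$, and so $\gamma d<3$. The component $F^\perp$ of $F$ orthogonal to $\mu$ with respect to $\langle\cdot,\cdot\rangle$ satisfies
\[
\|F^\perp\|^2=3\Big(|K|^2+\frac{\chi K_k^2}{d}\Big)\le\frac{9m\,(t_m^2-t^2)}{(m+2)\,d},
\]
again by Lemma \ref{l:K}. Minimizing separately over the components of $y^*$ parallel and orthogonal to $\mu$, we find
\[
Q_k(y)+p\,C_k(y)\ge-\frac{p^2}4\Big(\|F^\perp\|^2+\frac{N^2}{d(3-\gamma d)}\Big).
\]
It is therefore enough to show that
\begin{equation}\label{e:Phi}
\Phi:=\frac{9m\,(t_m^2-t^2)}{4(m+2)\,d}+\frac{N^2}{4d(3-\gamma d)}+\frac{(t-b\mu_k)^2}{4Z}\le\Gamma .
\end{equation}
We write
\[
t=t_m\tau,\qquad\mu_k=\sqrt{\tfrac{m-1}m}\;\xi,\qquad s:=\xi^2,
\]
and prove \eqref{e:Phi} for all $\tau,\xi\in[-1,1]$.

\medskip
\noindent\textbf{Step 2. The case $m=4$.}
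Here $d=1+s$, $3-\gamma d=\frac13(5-4s)$ and $N=\frac13\big(t(7-2s)+\mu_k(7s-5)\big)$. Thus
\[
\Phi=\frac{1-\tau^2}{2(1+s)}+\frac{\big(2\tau(7-2s)+3\xi(7s-5)\big)^2}{144(1+s)(5-4s)}+\frac{(4\tau-3\xi)^2}{120}.
\]
Expanding, we obtain
\[
720(1+s)(5-4s)\Big(\frac{19}{20}-\Phi\Big)=P_0-P_1\tau\xi-P_2\tau^2,
\]
where
\begin{align*}
P_0&=1620+729s+360s^2-1989s^3,\\
P_1&=-2820+3396s-264s^2=312-(1-s)(3132-264s),\\
P_2&=-340+976s-304s^2=332s-(1-s)(340-304s).
\end{align*}
We have $P_2\tau^2\le332s$. Since $|\xi|\le\frac13+\frac34s$, we also have
\[
|P_1\tau\xi|\le312+3132(1-s)|\xi|\le1356+1305s-2349s^2 .
\]
Therefore
\begin{align*}
P_0-P_1\tau\xi-P_2\tau^2&\ge264-908s+2709s^2-1989s^3\\
&=76+(1-s)(188-720s+1989s^2).
\end{align*}
The last quadratic has negative discriminant, so the right-hand side is positive. Hence $\Phi<\frac{19}{20}$.

\medskip
\noindent\textbf{Step 3. The case $m=5$.}
Here $d=\frac17(7+8s)$, $3-\gamma d=\frac16(11-8s)$ and $N=\frac1{21}\big(t(56-8s)+\mu_k(40s-46)\big)$. Thus
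\[
\Phi=\frac{81(1-\tau^2)}{16(7+8s)}+\frac8{105}\,\frac{\big(3\tau(7-s)+\xi(20s-23)\big)^2}{(7+8s)(11-8s)}+\frac{(15\tau-16\xi)^2}{400}.
\]
The sum of the first and third terms is at most $\frac34(1-\tau^2)+\frac1{400}(15|\tau|+16)^2$. This expression is increasing in $|\tau|\in[0,1]$, so it does not exceed $\frac{961}{400}$.

For the second term, let $\zeta:=(1-s)(3+20|\xi|)$. Since $|\xi|(1-s)\le\frac25$, we have $\zeta\le11$. Moreover,
\[
|3\tau(7-s)+\xi(20s-23)|\le21+\zeta .
\]
Using $1060|\xi|\le314+896s$, we get
\begin{align*}
(21+\zeta)^2\le441+53\zeta&\le441+(1-s)(473+896s)\\
&\le630+448(1-s)(1+2s)=14(7+8s)(11-8s).
\end{align*}
The second term is thus at most $\frac{16}{15}$, and
\[
\Phi\le\frac{961}{400}+\frac{16}{15}<\frac72<\frac{225}{64}.\qedhere
\]
\end{proof}

\end{document}
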